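\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\iu}{\mathbf{i}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Non-Hermitian edge modes from a single cell]{Non-Hermitian edge modes in one dimension\\ from a single cell of resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ammari, Barandun, Cao and Feppon on the edge mode of a chain of subwavelength resonators with a defect in its complex material parameters. The mode is a Dirichlet eigenfunction of one cell, repeated with a geometric factor and reflected oddly at the defect. Its frequency comes from a quadratic equation and its decay from Rouch\'e's theorem. The construction solves the Helmholtz equation exactly, and needs neither a capacitance approximation nor a Floquet transform. It also shows that the original localisation criterion needs two corrections: identical resonators must be excluded, and the inequality in the PT-symmetric case must be reversed.
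\end{abstract}

\maketitle

\section{Introduction}

A chain of high-contrast resonators can trap waves that are much longer than the resonators themselves. When gain and loss are present, the geometry may stay periodic, with the defect placed only in the material parameters. Ammari and Hiltunen \cite{AH} studied such a defect for dimers in three dimensions. They determined the possible frequencies and decay rates of simple localised modes, but did not prove their existence.

The one-dimensional problem is the subject of the main theorem of Ammari, Barandun, Cao and Feppon \cite[Theorem~6.10]{ABCF}, which asserts that an edge mode exists and gives its frequency. Their argument first derives a quasiperiodic capacitance matrix from a Dirichlet-to-Neumann formulation. It then takes from \cite{AH} an equation for the Floquet transform of the mode, a structural lemma and the decay rate. Finally, a computation with nested radicals shows that a certain eigenvalue does not depend on the quasiperiodicity, which is a necessary condition for a localised mode.

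Interface modes in media with complex coefficients have since been approached in other ways. Alexopoulos, Davies and Hiltunen \cite{ADH} apply Rouch\'e's theorem to impedance functions, for inversion-symmetric cells with small damping. Closest to our argument is the work of de Bruijn and Hiltunen \cite{dBH} on tridiagonal $k$-Toeplitz operators and their mirror-symmetric interfaces. They obtain edge modes by extending geometrically a Bloch vector that vanishes at one site. To use this lattice theory here, one would still have to pass from the discrete model to the differential equation.

In this work, we write the mode down directly. The key point is that it vanishes at the midpoint between any two consecutive dimers, so that only two resonators have to be considered. The tools are standard. That a Dirichlet eigenfunction of one period is a Floquet solution is classical in the theory of Hill's equation \cite{E}. The splitting into even and odd states at a mirror defect of a non-Hermitian chain appears, for instance, in \cite{MPS}, and propagation matrices are applied to high-contrast resonators in \cite{HLLS}. No result from these works is assumed below.

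The localisation criterion cannot be proved exactly as printed in the arXiv version of \cite{ABCF}. It claims localisation if $v_1\neq\overline{v_2}$, or if $v_1=\overline{v_2}$ and $\sqrt8\,|\Im(v_1^2)|\leq|\Re(v_1^2)|$. Both alternatives allow $v_1=v_2$, when there is no defect. We prove the first alternative with this case removed. We show that in the second the inequality must point the other way, as it does in \cite[Theorem~4.5]{AH}. The existence statement, the frequency formula and its error term are proved unchanged.

Section~\ref{sec:problem} describes the structure. In Section~\ref{sec:cell}, we solve the problem on one cell. Section~\ref{sec:edge} contains the theorem and its proof, followed by two remarks on its sharpness that the proof does not use.

\section{Problem statement and preliminaries}\label{sec:problem}

\subsection{Problem formulation}
All resonators have length $\ell>0$ and all gaps have length $s>0$, so that a dimer occupies a cell of length $L=2(\ell+s)$. On the positive half-line, the resonators are
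\[
 \left(\tfrac s2,\tfrac s2+\ell\right)+nL
 \quad\text{and}\quad
 \left(L-\tfrac s2-\ell,L-\tfrac s2\right)+nL,\qquad n=0,1,2,\dots,
\]
with wave speeds $v_2$ and $v_1$ respectively. The negative half-line carries the mirror image. The speeds therefore read
\[
 \dots,v_1,v_2,v_1,v_2\mid v_2,v_1,v_2,v_1,\dots,
\]
which is the defect of \cite[Section~6.2]{ABCF}. The speeds $v_1,v_2\in\C\setminus\{0\}$ and the background speed $v>0$ are fixed, and the density contrast $\delta>0$ is small. We study
\begin{equation}\label{eq:helm}
 \Big(\frac{u'}{\rho}\Big)'+\frac{\omega^2}{\kappa}u=0\quad\text{on }\R,
 \qquad
 (\rho,\kappa)=
 \begin{cases}
 (1,v^2)&\text{in the gaps},\\
 (\delta,\delta v_j^2)&\text{in a resonator of speed }v_j,
 \end{cases}
\end{equation}
where $u$ and $u'/\rho$ are continuous.

\begin{definition}
An \emph{eigenmode} is a bounded nonzero solution of \eqref{eq:helm}. It is \emph{localised} if it belongs to $L^2(\R)$.
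\end{definition}

Localised eigenmodes are the eigenfunctions of $Hu\coloneqq-\kappa(u'/\rho)'$, acting in $L^2(\R)$ with domain $\{u: u,\,u'/\rho\in H^1(\R)\}$.

\subsection{Propagation matrices}
We write $p=v_1^2$, $q=v_2^2$ and rescale the frequency by
\[
 \omega^2=\frac{\delta\lambda}{\ell s},\qquad
 \xi_j=\frac{\lambda}{v_j^2},\qquad
 \varepsilon=\frac{\delta\ell}{s},\qquad
 \eta=\frac{\delta s}{\ell v^2}.
\]
The phases $\theta=\omega s/v$ and $\theta_j=\omega\ell/v_j$ then satisfy $\theta^2=\eta\lambda$ and $\theta_j^2=\varepsilon\xi_j$. Let $\sinc t=\sin(t)/t$. Across a gap and across a resonator, the vector $(u,su'/\rho)^\top$ is multiplied respectively by
\begin{equation}\label{eq:prop}
 \begin{pmatrix}\cos\theta&\sinc\theta\\-\theta\sin\theta&\cos\theta\end{pmatrix}
 \quad\text{and}\quad
 \begin{pmatrix}\cos\theta_j&\varepsilon\sinc\theta_j\\-\xi_j\sinc\theta_j&\cos\theta_j\end{pmatrix}.
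\end{equation}
Both matrices have determinant one. Throughout, $\lambda$ ranges over a large fixed disc centred at $0$. All estimates are uniform on this disc, and for $p$ in compact subsets of $\C\setminus\{0\}$.

\section{Subwavelength resonances of one cell}\label{sec:cell}

\subsection{Characterisation of the resonances}
Let $y$ be the solution of \eqref{eq:helm} that equals $\sin(\theta x/s)/\sin(\theta/2)$ near $x=0$, read as $2x/s$ if $\theta=0$. It is odd, because the medium is even. At $x=s/2$ we have $(y,sy'/\rho)=(1,\theta\cot(\theta/2))$. By \eqref{eq:prop}, its values at the two ends $a=s/2+\ell$ and $a+s$ of the next gap are $Q_2$ and $P_2$, where
\begin{equation}\label{eq:PQ}
\begin{aligned}
 Q_j&=\cos\theta_j+\varepsilon\,\theta\cot(\theta/2)\sinc\theta_j&&=1+\BO(\delta),\\
 P_j&=Q_j\cos\theta+(1+\cos\theta)\cos\theta_j-\xi_j\sinc\theta_j\sinc\theta&&=3-\xi_j+\BO(\delta).
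\end{aligned}
\end{equation}
For small $\delta$, the functions
\[
 \beta_1=P_1/Q_2,\qquad\beta_2=P_2/Q_1,\qquad F=\beta_1\beta_2-1
\]
are holomorphic in $\lambda$.

\begin{lemma}\label{lem:cell}
We have $2\cos(\theta/2)\,y(L)=Q_1Q_2F$. If $F(\lambda)=0$, then
\begin{equation}\label{eq:floquet}
 y(x+L)=-\beta_2(\lambda)\,y(x)\qquad\text{for all }x\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be the solution that equals $\sin(\theta(L-x)/s)/\sin(\theta/2)$ near $x=L$. Propagating it to the left gives $\psi(a+s)=Q_1$ and $\psi(a)=P_1$. The Wronskian $s(y'\psi-y\psi')/\rho$ is constant. It equals $\theta\,y(L)/\sin(\theta/2)$ at $L$ and $(P_1P_2-Q_1Q_2)/\sinc\theta$ on $(a,a+s)$, which proves the identity.

If $F=0$, then $y$ is proportional to $\psi$, and evaluation at $a+s$ gives $y=\beta_2\psi$. Hence \eqref{eq:floquet} holds near $x=0$. Both of its sides solve the same equation on $x\geq0$, so they agree there.
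\end{proof}

We call $\beta_2(\lambda)$ the \emph{multiplier} of the zero $\lambda$. Since $y$ is odd, it is an eigenmode when the multiplier has modulus at most one, and it is localised exactly when the modulus is less than one.

\subsection{Asymptotic expansions}
At $\delta=0$, the equation $F=0$ becomes
\begin{equation}\label{eq:lambda}
 \Big(3-\frac\lambda p\Big)\Big(3-\frac\lambda q\Big)=1,
 \qquad\text{that is,}\qquad \lambda^2-3(p+q)\lambda+8pq=0.
\end{equation}
In terms of the multiplier $b=3-\lambda/q$, it reads
\begin{equation}\label{eq:b}
 q\,b(3-b)=p\,(3b-1).
\end{equation}
The roots are
\[
 b_\pm=\frac{3q-3p\pm q\sqrt D}{2q},\qquad\lambda_\pm=q(3-b_\pm),\qquad
 D\coloneqq\frac{9p^2}{q^2}-\frac{14p}{q}+9.
\]
Since $\lambda_+\lambda_-=8pq$ and $b_+b_-=-p/q$, none of them vanishes, and
\begin{equation}\label{eq:formula}
 \lambda_+=\frac{8pq\,b_+}{b_+\lambda_-}=\frac{8pq\,b_+}{3qb_++p}
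 =\frac{8p\,(-3p+q\sqrt D+3q)}{-7p+3q\sqrt D+9q}.
\end{equation}

\begin{lemma}\label{lem:zeros}
For small $\delta$, the function $F$ has exactly two zeros $\Lambda_\pm$ in the disc, counted with multiplicity. These zeros and their multipliers $B_\pm$ satisfy
\[
 \Lambda_\pm=\lambda_\pm+\BO(\delta^{1/2}),\qquad B_\pm=b_\pm+\BO(\delta^{1/2}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:PQ}, $pqF=(\lambda-\lambda_+)(\lambda-\lambda_-)+\BO(\delta)$. For a large constant $C$, the quadratic dominates the error at all points at distance at least $C\delta^{1/2}$ from both roots. Rouch\'e's theorem locates the zeros, and $\beta_2=3-\lambda/q+\BO(\delta)$ gives the multipliers.
\end{proof}

\section{Localised edge modes}\label{sec:edge}

\subsection{Existence and frequency}
Equation \eqref{eq:helm} involves only the squares of the speeds, so we state the conditions in terms of these.

\begin{theorem}\label{thm:main}
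Let $v_1,v_2\in\C\setminus\{0\}$. For all sufficiently small $\delta>0$, there is an odd eigenmode whose frequency satisfies, for one of the two values of $\sqrt D$,
\begin{equation}\label{eq:omega}
 \omega=\pm\sqrt{\frac\mu\ell}+\BO(\delta),\qquad
 \mu=\frac\delta s\,\frac{8v_1^2\,(-3v_1^2+v_2^2\sqrt D+3v_2^2)}{-7v_1^2+3v_2^2\sqrt D+9v_2^2}.
\end{equation}
It is the only odd solution at this frequency, up to a factor. It decays exponentially, and $\omega^2$ is an algebraically simple eigenvalue of $H$, if
\begin{enumerate}
 \item[(i)] $v_1^2\neq\overline{v_2^2}$ and $v_1^2\neq v_2^2$, or
 \item[(ii)] $v_1^2=\overline{v_2^2}$ and $\sqrt8\,|\Im(v_1^2)|>|\Re(v_1^2)|$.
\end{enumerate}
It is not localised if
\begin{enumerate}
 \item[(iii)] $v_1^2=\overline{v_2^2}$ and $\sqrt8\,|\Im(v_1^2)|<|\Re(v_1^2)|$, or
 \item[(iv)] $v_1^2=v_2^2$.
\end{enumerate}
In all four cases, it corresponds to a simple zero of $F$.
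\end{theorem}

\begin{proof}
We show that at least one multiplier always lies in the closed unit disc. We also show that exactly one lies in the open disc in cases (i) and (ii), and that both lie on the circle in cases (iii) and (iv). We then choose the sign of $\sqrt D$ so that $|B_+|\leq|B_-|$ and take the solution $y$ at $\lambda=\Lambda_+$. Lemma~\ref{lem:cell} gives the claims on existence and localisation. Lemma~\ref{lem:zeros} and \eqref{eq:formula} give \eqref{eq:omega}, because $\mu=\delta\lambda_+/s$ and $\lambda_+\neq0$. Any odd solution vanishes at $0$ and is therefore a multiple of $y$.

\smallskip
\emph{The case $|p|\neq|q|$.} On the circle $|b|=1$ we have $|b(3-b)|=|3b-1|\neq0$, so one side of \eqref{eq:b} strictly dominates the other. Each side has exactly one zero in the unit disc. By Rouch\'e's theorem, one of $b_\pm$ lies strictly inside the circle and the other strictly outside. The same then holds for $B_\pm$.

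\smallskip
\emph{The case $p=q$.} Here $\beta_1=\beta_2$, so $B_\pm^2=1$.

\smallskip
\emph{The case $p=\overline q$.} Here $\beta_1(\overline\lambda)=\overline{\beta_2(\lambda)}$. Thus, if $\Lambda$ is a zero with multiplier $B$, then $\overline\Lambda$ is a zero with multiplier $1/\overline B$. In particular, some multiplier has modulus at most one. The quadratic \eqref{eq:lambda} is real, with discriminant $4\big((\Re p)^2-8(\Im p)^2\big)$.

In case (iii), its roots are real and distinct. Conjugation must then fix each of $\Lambda_\pm$, and so $|B_\pm|=1$. In case (ii), its roots are not real. A root $\lambda$ with $|b|=1$ would satisfy $3-\lambda/p=1/b=\overline b=3-\overline\lambda/p$, which is impossible. As $|b_+b_-|=1$, one of $b_\pm$ lies strictly inside the circle and the other strictly outside. The same then holds for $B_\pm$.

\smallskip
\emph{The case $|p|=|q|$ with $p\neq q,\overline q$.} Now both $b_\pm$ may lie on the circle, and we need one more term of \eqref{eq:PQ}:
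\begin{equation}\label{eq:second}
\begin{aligned}
 Q_j&=1+\varepsilon\big(2-\tfrac12\xi_j\big)+\BO(\delta^2),\\
 P_j&=3-(\xi_j+\theta^2)\sinc\theta+\varepsilon\big(2-\tfrac32\xi_j+\tfrac16\xi_j^2\big)+\BO(\delta^2).
\end{aligned}
\end{equation}
Hence, for a polynomial $R$ with real coefficients,
\begin{align*}
 (p^{-1}+\eta)\,\lambda\sinc\theta&=3-\beta_1+\varepsilon R(\xi_1,\xi_2)+\BO(\delta^2),\\
 (q^{-1}+\eta)\,\lambda\sinc\theta&=3-\beta_2+\varepsilon R(\xi_2,\xi_1)+\BO(\delta^2).
\end{align*}
At a zero of $F$ with $|\beta_2|=1$, we have $\beta_1=\overline{\beta_2}$ and hence $\xi_1=\overline{\xi_2}+\BO(\delta)$. The right-hand sides are then conjugate up to $\BO(\delta^2)$. The zeros stay away from $\lambda=0$, so for any $p$ and $q$ a multiplier on the circle forces
\begin{equation}\label{eq:crossing}
 |p^{-1}+\eta|^2-|q^{-1}+\eta|^2=\BO(\delta^2).
\end{equation}

In the present case $d\coloneqq\Re(p^{-1}-q^{-1})\neq0$. Replace $p$ by $p/t$, where $t$ runs from $1$ to $2$ if $d>0$, and from $1$ to $1/2$ if $d<0$. The left-hand side of \eqref{eq:crossing} becomes
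\[
 (t-1)\big((t+1)|p|^{-2}+2\eta\Re(p^{-1})\big)+2\eta d.
\]
For small $\delta$, the first term vanishes or has the sign of $d$. The sum thus has modulus at least $2\eta|d|$, a positive multiple of $\delta$, and so no multiplier meets the circle along this path. The pair of zeros of $F$ depends continuously on $t$, so the number of multipliers inside the circle is constant. At the end of the path this number is one, by the first case. It is therefore one at $t=1$.

\smallskip
\emph{Simplicity.} In cases (iii) and (iv), the zeros are simple because $D\neq0$. In cases (i) and (ii), they are simple because $B_+\neq B_-$. In these two cases, the propagation matrix of a cell has eigenvalues $-B_+$ and $-1/B_+$, so $y$ spans the $L^2$ solutions. Let a dot denote differentiation in $\omega^2$. Equation \eqref{eq:helm} gives $\big((\dot yy'-y\dot y')/\rho\big)'=y^2/\kappa$, whence
\[
 \int_\R\frac{y^2}{\kappa}\dd x=\frac{2}{1-B_+^2}\int_0^L\frac{y^2}{\kappa}\dd x
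 =\frac{2\,\dot y(L)\,y'(L)}{1-B_+^2}.
\]
This is nonzero by Lemma~\ref{lem:cell}, as $\Lambda_+$ is a simple zero. If $(H-\omega^2)g=y$ had a solution, multiplying by $y/\kappa$ and integrating by parts would make the same integral vanish. Hence $\omega^2$ is algebraically simple.
\end{proof}

\subsection{Sharpness of the localisation criterion}

\begin{remark}[Other localised modes]
The criterion printed in \cite{ABCF} cannot be rescued by a different mode. Since the propagation matrices have determinant one, the solutions in $L^2(0,\infty)$ form a space of dimension at most one, which is invariant under translation by $L$. A localised mode is therefore even or odd, and satisfies $u(x+L)=zu(x)$ for $x\geq0$, with $|z|<1$.

If it is odd, then $u(L)=0$, so it arises from a zero of $F$ by Lemma~\ref{lem:cell}. If it is even, then $u'(L)=0$. For the even solution with $u(0)=1$, propagation across the cell gives
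\[
 su'(L)=\xi_1\xi_2-\xi_1-\xi_2+\BO(\delta),\qquad
 u(L)=1-\xi_2+\tfrac s2u'(L)+\BO(\delta).
\]
So $\lambda$ is close to $0$ or to $p+q$, and neither value solves \eqref{eq:lambda} unless $p=q$. If $p=q$, the medium is periodic, so $u(x+L)=zu(x)$ holds on all of $\R$ and $u\notin L^2(\R)$. Thus, in cases (iii) and (iv), no localised mode satisfies \eqref{eq:omega}, for either value of $\sqrt D$.
\end{remark}

\begin{remark}[The PT-symmetric threshold]
Suppose that $p=\overline q$ and $\sqrt8\,|\Im p|=|\Re p|$. Theorem~\ref{thm:main} provides the mode and its frequency, but localisation now depends on the sign of
\[
 c\coloneqq\frac{2s\,\Re p}{\ell v^2}+\frac{8\ell}{9s}.
\]
Indeed, \eqref{eq:lambda} has the double root $\lambda_0=3\Re p$, whose multiplier $b_0=\pm\iu|q|/q$ has real part $1/3$. From \eqref{eq:second},
\[
 \beta_2(\lambda_0)=b_0-\tfrac16\big(\eta\lambda_0(3+b_0)+\varepsilon(9-b_0^2)\big)+\BO(\delta^2).
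\]
Since $F=|\beta_2|^2-1$ on the real axis, it follows that
\[
 F(\lambda)=|q|^{-2}(\lambda-\lambda_0)^2-c\delta+\BO\big(\delta|\lambda-\lambda_0|+\delta^2\big).
\]
If $c>0$, then $F$ changes sign twice on the real axis, so both zeros are real and the mode is not localised. This covers all materials with $\Re(v_1^2)>0$, so the inequality in (ii) has to be strict. If $c<0$, the zeros are $\lambda_0\pm\iu|q|\sqrt{-c\delta}+\BO(\delta)$. Their multipliers have moduli $1\pm\sqrt{-c\delta}+\BO(\delta)$, and the mode is localised. When $c=0$ at the threshold, we do not decide whether the mode is localised or whether the zero of $F$ is simple.
\end{remark}

\end{document}
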